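# Relaxation of Metastable Phases in Large Systems: Macroscopic Block-Spin Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a macroscopic dynamic for the decay of the metastable phase in the $L\times L$ Ising ferromagnet. It is a birth-death process built from the zero-field restricted free energy of a block-spin magnetization. For every $T<T_c$ we prove that its lifetime has the same leading exponential dependence on the field $H$ as that of the microscopic Metropolis dynamic, throughout the range $1/L\ll|H|\ll1/\ln L$. We also solve the corresponding problem for dynamics based on the ordinary magnetization, alone or together with any finite set of local densities. Their lifetime exponent is the correct one multiplied by a universal function of $|H|L^{2/3}$. This function equals unity up to an explicit field and vanishes at three times that field. Including the energy only shifts these fields by a constant factor. Relations to earlier work on projected dynamics and droplet condensation are discussed.

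## I. Introduction

A metastable phase with short-range interactions decays when a fluctuation produces a sufficiently large droplet of the stable phase. Close to coexistence such fluctuations are far too rare to be observed in direct simulations. It is therefore useful to have a reduced description that predicts the lifetime from equilibrium information.

Lee, Novotny, and Rikvold [1] proposed such a description. They replaced the spin dynamic by a random walk in the magnetization $m$, with rates determined by the restricted free energy $F(m)$. For small square lattices their two dynamics, MFD1 and MFD2, gave the leading exponential term in the lifetime to within 1%. They argued that $F(m)$ describes the single-droplet region [2] up to a field of order $1/\ln L$, and they suggested the energy as a second variable. Related master equations were developed in Refs. [3–5]. To our knowledge, none of these equilibrium-based dynamics has been proved to give the correct lifetime exponent at fixed temperature.

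There is also reason to doubt them in large systems. The bulk fluctuations of a global order parameter grow with the volume and eventually hide the critical droplet [6–10]. This raises two questions. Exactly where do the existing dynamics fail, and can an equally simple dynamic do better?

We answer both at the level of the leading exponent, for any fixed $T<T_c$. On the periodic square lattice the microscopic lifetime satisfies

$$|H|\ln\langle\tau\rangle\to\beta\Xi\qquad\text{for }1/L\ll|H|\ll1/\ln L, \tag{1}$$

where $\beta=1/T$ and $\Xi/|H|$ is the free energy of the critical Wulff droplet. Our results, which are stated precisely in Sec. V, are the following.

(I) A birth-death process for a block-spin magnetization reproduces Eq. (1) over this entire range. Its only inputs are a zero-field restricted free energy and the spontaneous magnetization.

(II) For any finite set $X$ of local densities that includes the magnetization, the macroscopic nucleation time instead satisfies

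$$|H|\ln\langle\tau_X\rangle\to\beta\Xi\,g(x),\qquad x=\lim\frac{|H|}{H_X},\qquad H_X=\left(\frac{\Xi}{2\beta\chi_XL^2}\right)^{1/3}. \tag{2}$$

Here $\chi_X$ is an effective susceptibility, and

$$g(x)=\begin{cases}1,&x\le1,\\ x(3-x)^2/4,&1\le x\le3,\\ 0,&x\ge3.\end{cases} \tag{3}$$

(III) MFD1 and MFD2, with their original initial state and cutoff, give the exact exponent for $1/L\ll|H|\le H_M$, where $M$ is the total magnetization.

(IV) In any dimension $d\ge2$, $F(m)$ has no barrier at positive $m$ once $|H|$ exceeds a constant times $L^{-d/(d+1)}$. Here $m$ is kept a fixed distance from zero.

In Sec. II we define the dynamics, and in Sec. III we calculate the restricted free energies. Equation (1) is established in Sec. IV, and the macroscopic lifetimes are obtained in Sec. V. Section VI relates the results to earlier work, and Sec. VII discusses their scope. Technical estimates are given in two Appendices.

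## II. Macroscopic Dynamics

We consider $N=L^2$ spins $\sigma_i=\pm1$ with periodic boundary conditions and Hamiltonian

$$\mathcal H=-\sum_{\langle i,j\rangle}\sigma_i\sigma_j-HM,\qquad M=Nm=\sum_i\sigma_i,\qquad H<0. \tag{4}$$

The Gibbs distribution is $\mu_H$, and the spontaneous magnetization is $m_{\rm eq}$. Each spin flips at rate $\min\{1,e^{-\beta\Delta\mathcal H}\}$. Mean first-passage times then equal those of the random-site Metropolis algorithm in Monte Carlo steps per site. This dynamic is attractive: two copies can be coupled so that the spinwise order of their initial states is preserved. The lifetime $\langle\tau\rangle$ is the mean time to go from the all-up state to $m\le m_{\rm cut}$, with $m_{\rm cut}\in[0,m_{\rm eq})$ fixed.

Let $w$ be $\beta$ times the surface free energy of the Wulff shape of unit area. In droplet theory, a droplet of area $v\ell^2$ has dimensionless free energy $\ell\Phi(v)$, where

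$$\ell=\frac1{2\beta m_{\rm eq}|H|},\qquad \Phi(v)=w\sqrt v-v. \tag{5}$$

The maximum of $\Phi$ is at $v_c=w^2/4$, where $\Phi(v_c)=v_c$. Thus $\ell v_c=\beta\Xi/|H|$. Except in result (IV), all limits are taken at fixed $T<T_c$ with $L\to\infty$ and

$$\ln L\ll\ell\ll L, \tag{6}$$

meaning that both ratios tend to zero. Powers of $L$ are then $e^{o(\ell)}$. The letters $c$ and $C$ denote positive constants that may depend on quantities held fixed in this limit.

We first define the dynamics based on local densities. Let $f$ be a vector of integer-valued functions of finitely many spins, with first component $\sigma_0$. Let $f_i$ be its translate to site $i$, and put $X=\sum_if_i$. In terms of the two pure phases at zero field, define

$$a=\langle f\rangle_+-\langle f\rangle_-,\qquad \Gamma=\sum_i{\rm Cov}_+(f_0,f_i),\qquad \chi_X=\frac{4m_{\rm eq}^2}{a\cdot\Gamma^{-1}a}. \tag{7}$$

We assume that $\Gamma$ is nonsingular. For $X=M$ the quantity $\chi_X$ is $\chi=\sum_i{\rm Cov}_+(\sigma_0,\sigma_i)$.

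The equilibrium distribution of $X$ is $\pi(X)\propto e^{-F(X)}$, with $F=F_0-\beta HM$. A macroscopic dynamic is a Markov process with rates $W$ for which $Q(X,X')=\pi(X)W(X,X')$ is symmetric. Let $\bar Q(X,X')$ be the equilibrium flux from $X$ to $X'$ in the spin dynamic. We call the macroscopic dynamic *admissible* if its jumps are bounded and

$$L^{-C}\,\bar Q(X,X')\le Q(X,X')\le L^{C}\min\{\pi(X),\pi(X')\}. \tag{8}$$

For $X=M$ we require that the number $n$ of down spins change by $\pm1$.

The Markov projection $Q=\bar Q$ is admissible, since $\bar Q\le N\min\{\pi(X),\pi(X')\}$. So are MFD1 and MFD2, for which $Q(n,n+1)/\min\{\pi(n),\pi(n+1)\}$ lies between 1 and $N$. For any birth-death process started at $n=0$, the mean time to reach $n_{\rm cut}$ is

$$\sum_{n<n_{\rm cut}}\frac{\pi(0)+\dots+\pi(n)}{Q(n,n+1)}. \tag{9}$$

Next we define the block-spin dynamic. We cut the lattice by horizontal and vertical lines into blocks with sides $r[1+o(1)]$, where

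$$\ln L\ll r\ll\ell. \tag{10}$$

Such an $r$ exists whenever Eq. (6) holds. It need not depend on the field: $r\approx\ln L\,\ln\ln L$, for example, serves all fields with $1/L\ll|H|\ll1/r$.

Each block is given the sign of its majority, with ties decided by its lower left spin. Let $Y$ be the number of negative blocks. It changes by at most one in a spin flip, and it cannot increase when a spin is turned up. With $F_0(Y)=-\ln\mu_0(Y)$, we set

$$F_B(Y)=F_0(Y)-2\beta m_{\rm eq}|H|r^2Y,\qquad W_B(Y,Y\pm1)=\frac N2\min\{1,e^{F_B(Y)-F_B(Y\pm1)}\}. \tag{11}$$

This is the rule MFD2, with $m$ replaced by $m_{\rm eq}$ times the block-spin magnetization.

## III. Restricted Free Energies from the Random-Cluster Representation

In this section we calculate $F_0(Y)$ and $F(X)$ to accuracy $o(\ell)$. We use the zero-field random-cluster representation [11] with bond parameter $1-e^{-2\beta}$. A dual bond is open when the bond it crosses is closed. Each site carries an independent random sign and an independent continuous label, and each cluster takes the sign of its site with the smallest label. The joint law is $P$ on the torus and $P_\infty$ in the plane. Distances are measured in the maximum norm.

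We use the FKG inequality, the fact that changing one bond changes a probability by a bounded factor, and two known results for $T<T_c$.

(i) Let $B$ be a box, and condition on all bonds farther than $s$ from it. The probability that an open dual path of diameter $s$ meets $B$ is at most $C|B|e^{-cs}$. The same bound holds for the total-variation distance between the law of the bonds in $B$ and $P_\infty$. The first statement follows from Theorem 1.2 of Ref. [12], applied to the dual model. The second follows from the first by the standard monotone coupling inside an open circuit.

(ii) Under $P_\infty$, the origin is surrounded by an open dual circuit enclosing area at least $S$ with probability $\exp[-w\sqrt S+o(\sqrt S)]$ (Ref. [13], Secs. 4 and 5). A circuit may touch itself, but it may not cross itself or repeat a bond.

Call a cluster *large* if its diameter exceeds $r/10$. Let $\sigma^\pm$ be obtained by setting all spins in large clusters to $\pm1$, and let $X^\pm=X(\sigma^\pm)$. Each $\sigma_i^\pm$ is determined by the variables within distance $r/10+1$ of $i$.

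A block $B$ is *regular* if the union $\hat B$ of $B$ and its eight neighbors contains no open dual path of diameter above $r/10$. Every square of side $r/5$ in $\hat B$ is then crossed by a large cluster. Only one large cluster comes within $r/4$ of $B$, since two would be separated by a forbidden dual path. A regular block therefore has a sign, namely that of this cluster, and regular blocks that touch share the same large cluster.

A regular block is *good* if its averages of $f_i(\sigma^+)$ and $f_i(\sigma^-)$ are within $\epsilon$ of $\langle f\rangle_+$ and $\langle f\rangle_-$, respectively. The tolerance $\epsilon$ tends to zero slowly, as specified in Appendix A. All other blocks are *bad*.

Let $n_1$ be the number of irregular blocks, $U$ the area of the bad blocks, and $V$ the area of the good blocks with negative sign. Summing over blocks gives the deterministic relations

$$X=X^+-aV+O(\epsilon V+U),\qquad r^2Y=[1+o(1)]V+O(U). \tag{12}$$

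To treat the field and the bulk fluctuations together, we introduce the tilted measures $P_\theta\propto e^{\theta\cdot X^+}P$ with $|\theta|\le C/\ell$. In Appendix A we show that all blocks are good with $P_\theta$-probability tending to one. We also show that, for every fixed $A$ and large $L$,

$$\langle e^{crn_1}\rangle_\theta\le2,\qquad\langle e^{AU/\ell}\rangle_\theta\le2. \tag{13}$$

We call a probability *negligible* if it is eventually below $e^{-A\ell}$ for every fixed $A$. Thus the event $U\ge\delta\ell^2$ is negligible for each fixed $\delta>0$.

Our central estimate is that the tilt does not change the cost of a droplet. For fixed $v\ge0$ and $\delta>0$,

$$P_\theta(v\ell^2\le V\le N/2)\le e^{-\ell w\sqrt v+o(\ell)}, \tag{14a}$$

$$P_\theta(|V-v\ell^2|\le\delta\ell^2)\ge e^{-\ell w\sqrt v-o(\ell)}. \tag{14b}$$

The proof has three steps.

First, we show that the tilt can be removed locally. Let $D$ be a union of a bounded number of boxes of side $O(\ell)$, and condition on all variables outside $D$. The blocks within $O(r)$ of the boundary of $D$ contribute $O(r)$ to $\theta\cdot X^+$. The good blocks inside contribute a constant plus $O(\epsilon\ell)$. Hence $\theta\cdot X^+$ equals a constant plus $o(\ell)+O(U_D/\ell)$, where $U_D$ is the area of the bad interior blocks.

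The second bound in Eq. (13) also holds for $U_D$ under the conditioning. Hölder's inequality then gives, for any event $\mathcal A$ and any fixed $p>1$,

$$e^{-o(\ell)}P(\mathcal A\,|\,{\rm out})^{p}\le P_\theta(\mathcal A\,|\,{\rm out})\le e^{o(\ell)}P(\mathcal A\,|\,{\rm out})^{1/p}. \tag{15}$$

Second, we prove Eq. (14a). By Eq. (13) we may assume that $U\le\ell^2$ and $rn_1\le A\ell$, with $A$ large and fixed. A dual cluster of diameter above $r/10$ meets only irregular blocks, so all dual clusters have diameter at most $CA\ell\ll L$. Consequently one cluster, the sea, contains every site that is not surrounded by an open dual circuit.

Call a connected component of regular blocks an *island* if its large cluster is not the sea. Each island lies inside an open dual circuit. Each of its rows and columns ends next to an irregular block, so the diameters of all islands add up to at most $CA\ell$. Their total area is therefore $O(\ell^2)$, and $V\le N/2$ forces the sea to be positive.

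Islands of diameter below $\delta\ell$ have total area at most $CA\delta\ell^2$, and there are at most $CA/\delta$ others. The outermost open dual circuits around the latter thus enclose a total area of at least $(v-CA\delta)\ell^2$.

If two of these circuits lie in the same dual cluster, a single dual bond disconnects them, since otherwise a larger circuit would surround both. By closing a bounded number of dual bonds we can therefore put them in distinct dual clusters. Each closure changes $\theta\cdot X^+$ by $O(r^2/\ell)$, so this costs a factor $e^{o(\ell)}$. We next fix the area $S_k$ of each circuit, a dual site on it, and a site inside it. The number of choices is a power of $N$, which is again $e^{o(\ell)}$.

Let $D$ be the union of boxes of side $J\ell$ centered on these sites, and apply Eq. (15). Under $P(\cdot\,|\,{\rm out})$ we reveal the dual clusters one at a time. A revealed dual cluster is bordered by open bonds, so by the FKG inequality it can only lower the probability of the next circuit. For large fixed $J$, (i) and (ii) bound the joint probability by $\prod_k\exp[-w\sqrt{S_k}+o(\ell)]$. Since $\sum_k\sqrt{S_k}\ge(\sum_kS_k)^{1/2}$, Eq. (14a) follows on letting $p\to1$ and $\delta\to0$.

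Third, we prove Eq. (14b). For $v=0$ it holds because, with probability tending to $1/2$, all blocks are good and positive. For $v>0$ we use (i), (ii), and Eq. (15). With $P_\theta$-probability at least $e^{-\ell w\sqrt v-o(\ell)}$, an open dual circuit of diameter $O(\ell)$ encloses area at least $v\ell^2$. By Eq. (13) we may also require $rn_1\le A\ell$ and $U\le\delta\ell^2$.

The regular blocks then have at most $8n_1+1=o(\ell)$ distinct large clusters. The signs of these clusters are independent and fair, and they affect neither the tilt nor the goodness of any block. At a cost $e^{-o(\ell)}$ we make them negative inside the circuit and positive outside. This gives $(v-\delta)\ell^2\le V\le N/2$. Subtracting the bound (14a) at $v+\delta$ yields Eq. (14b).

We now obtain the block-spin free energy. For every fixed $K$,

$$F_0(Y)=\ell w\sqrt v+o(\ell)\qquad\text{uniformly for }v=r^2Y/\ell^2\le K. \tag{16}$$

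The lower bound on $F_0$ follows from Eqs. (12)–(14a) with $\theta=0$. For the upper bound, Eq. (14b) provides a value $Y'$ with $0\le Y-Y'\le C\delta\ell^2/r^2$ and probability at least $e^{-\ell w\sqrt v-o(\ell)}$. For $v\le3\delta$ we take $Y'=0$.

By averaging over positions, every configuration with $Y'$ negative blocks contains a square of side $C\sqrt\delta\,\ell$ in which at most a quarter of the blocks are negative. Reverse all the spins in its blocks, one block at a time and row by row. Each step changes the count by $\pm1$. For large enough $C$ the count passes through $Y$, and we stop there. The energy has changed by $O(\sqrt\delta\,\ell)$, and the map is at most $N^2$-to-one. Letting $\delta\to0$ proves Eq. (16). Only finitely many values of $v$ in Eq. (14) are needed for each $\delta$, which gives the uniformity.

Next we calculate $F(X)$ when $N/\ell^3\to\nu<\infty$. We take $r\approx(\ln L)^2$. Appendix A shows that

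$$\ln\langle e^{\theta\cdot X^+}\rangle=N\theta\cdot\langle f\rangle_++\tfrac12N\,\theta\cdot\Gamma\theta+o(\ell). \tag{17}$$

By Eq. (14), conditioning $V/\ell^2$ to lie in a bounded interval changes Eq. (17) only by $o(\ell)$. The Gärtner–Ellis theorem [14] therefore gives the same Gaussian large deviations for $X^+$ in every such interval. The event $V>N/2$ is compatible with $m>m_{\rm eq}/2$ only if $U\ge cN$, which is negligible.

It follows from Eq. (12) that, on $m>m_{\rm eq}/2$, the variable $y=(N\langle f\rangle_+-X)/\ell^2$ satisfies a large-deviation principle at zero field, with speed $\ell$ and rate

$$\min_{v\ge0}\left[w\sqrt v+\frac{\|y-va\|^2}{2\nu}\right],\qquad\|y\|^2=y\cdot\Gamma^{-1}y. \tag{18}$$

The field adds $-e\cdot y$, where $e=(1/2m_{\rm eq},0,\dots,0)$ and $e\cdot a=1$. Put $z=y-\nu\Gamma e$, and write $z=ua+z_\perp$ with $z_\perp\cdot\Gamma^{-1}a=0$. Completing the square gives, up to an additive constant,

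$$\frac{F(X)}\ell=j(u)+\frac{\|z_\perp\|^2}{2\nu}+o(1),\qquad j(u)=\min_{v\ge0}\left[\Phi(v)+\frac{(u-v)^2}{2\kappa}\right], \tag{19}$$

with $\kappa=\nu/\|a\|^2$. So far Eq. (19) holds in the large-deviation sense. For $\nu=0$ and $X=M$ it means $j=\Phi$ on $u\ge0$. For $\nu>0$, Appendix B shows that it holds at every single value of $X$, uniformly for bounded $z$.

It remains to find the shape of $j$. The expression minimized in Eq. (19) exceeds its value at $v=0$ by

$$v\left[\frac w{\sqrt v}+\frac v{2\kappa}-1-\frac u\kappa\right].$$

The bracket is smallest at $v_*=(w\kappa)^{2/3}$. Put $x=2\kappa/v_*$. Then $x^3=2\kappa/v_c$, which agrees with the definition of $x$ in Eq. (2).

For $u\le u_c=\kappa(3/x-1)$ the minimizer is $v=0$, and $j=u^2/2\kappa$. For $u>u_c$ the minimizer increases from $v_*$, and $j'(u)=\Phi'(v)$ decreases from $1/x-1$. There are three cases.

- For $x\le1$, the maximum beyond the metastable minimum $j(0)=0$ is at $u=v=v_c$, where $j=v_c$.
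- For $1<x<3$, it is at the kink $u_c$, where $j=v_cx(3-x)^2/4$.
- For $x\ge3$, the function $j$ is decreasing.

In all cases

$$\max_{u\le u'}\,[j(u')-j(u)]=v_c\,g(x). \tag{20}$$

## IV. Droplet Theory and the Microscopic Lifetime

In this section we prove Eq. (1). The exponent is the one found in Refs. [15,16] for other geometries. We need it on the torus for all sizes allowed by Eq. (6).

Let $R$ be a set of configurations that is closed under turning spins up. Let $\partial R$ be the part of $R$ from which one flip can leave it. Started from $\mu_H(\cdot\,|R)$, the dynamic agrees with a stationary process in $R$ until it exits. It therefore exits by time $t$ with probability at most $t\bar Q(R,R^c)/\mu_H(R)$. By attractiveness the exit from the all-up state is slower, so its mean time satisfies

$$\langle\tau_R\rangle\ge\frac{\mu_H(R)}{2\bar Q(R,R^c)}\ge\frac{\mu_H(R)}{2N\mu_H(\partial R)}. \tag{21}$$

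Take $X=M$, $\theta=\beta H$, and $Y_c=\lceil v_c\ell^2/r^2\rceil$. Up to normalization, $\mu_H$ is $P_\theta$ multiplied by

$$e^{\beta H(M-M^+)}=\exp\left[V/\ell+O\big((\epsilon V+U)/\ell\big)\right]. \tag{22}$$

The event that all blocks are good and positive has weight $1/2-o(1)$, since there $M=M^+$. On $Y\le Y_c$ we have $V\le[v_c+o(1)]\ell^2$. By Eq. (13) and Hölder's inequality, any event $\mathcal A\subset\{Y\le Y_c\}$ has weight at most $e^{\ell v_c+o(\ell)}P_\theta(\mathcal A)^{1/p}$.

Equations (12)–(14a) give $P_\theta(Y=Y_c)\le e^{-2\ell v_c+o(\ell)}$, because $w\sqrt{v_c}=2v_c$. Letting $p\to1$, we find

$$\mu_H(Y=Y_c\,|\,Y\le Y_c)\le e^{-\ell v_c+o(\ell)}. \tag{23}$$

The event $\{Y\le Y_c,\ m\le m_{\rm cut}+2/N\}$ requires $U\ge cN$, so its weight is negligible. Equation (21) with $R=\{Y\le Y_c,\ m>m_{\rm cut}\}$ now gives $\ln\langle\tau\rangle\ge\ell v_c-o(\ell)$.

When $N=O(\ell^3)$, the same lower bound holds for the nearer cutoff

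$$M\le m_{\rm eq}(N-2K\ell^2), \tag{24}$$

provided that $K$ is large. Indeed, if $Y\le Y_c$ and $U\le\ell^2$, coming within one flip of this cutoff requires $M^+\le m_{\rm eq}(N-K\ell^2)$. By Eq. (17) and Markov's inequality, this has $P_\theta$-probability at most $e^{(C-K/2)\ell}$, with $C$ independent of $K$.

For the upper bound we use Proposition 1.1 of Gaudillière, Milanesi, and Vares [16]. In our units it concerns a Wulff-shaped domain $\Lambda$ of area $(b/H)^2$ with up boundary spins. For every sufficiently large fixed $b$, the mixing time in $\Lambda$ is $\exp[(\beta\Xi+o(1))/|H|]$.

Let $|\partial\Lambda|$ be the number of boundary bonds, and let $Z^\pm$ be the partition functions with up and down boundaries. We have $Z^+(0)=Z^-(0)$ and $Z^+(H)\ge e^{-2\beta|\partial\Lambda|}Z^-(H)$. Also, $\langle M\rangle_0^-\le-m_{\rm eq}|\Lambda|$. Convexity of $\ln Z^\pm$ in $H$ then gives

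$$\beta|H|\langle M\rangle_H^+\le\ln\frac{Z^+(0)}{Z^+(H)}\le2\beta|\partial\Lambda|-\beta|H|m_{\rm eq}|\Lambda|. \tag{25}$$

For large $b$, the equilibrium magnetization per site is thus below $-3m_{\rm eq}/4$. Let $t$ be $\ell$ mixing times. The domain fits in the torus, and its dynamic dominates the dynamic on the torus. Translation invariance then gives $\langle m(t)\rangle\le-m_{\rm eq}/2$ on the torus.

By attractiveness, $m(t)\le-m_{\rm eq}/4$ with probability at least $m_{\rm eq}/4$ from every initial state. The mean time to reach $m\le-m_{\rm eq}/4$ is therefore at most $4t/m_{\rm eq}=e^{\ell v_c+o(\ell)}$. This completes the proof of Eq. (1).

## V. Lifetimes of the Macroscopic Dynamics

We begin with the block-spin dynamic.

**(I)** *Assume Eqs. (6) and (10), and fix $K>v_c$. The mean time $\langle\tau_B\rangle$ for the process (11) to go from $Y=0$ to $Y\ge K\ell^2/r^2$ satisfies $|H|\ln\langle\tau_B\rangle\to\beta\Xi$.*

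By Eq. (16), $F_B=\ell\Phi(v)+o(\ell)$ uniformly up to the cutoff. Equation (9) has at most $N^2$ terms when its numerators are expanded. Hence

$$\ln\langle\tau_B\rangle=\ell\max_{0\le v\le v'\le K}[\Phi(v')-\Phi(v)]+o(\ell)=\ell v_c+o(\ell),$$

which proves the statement. A single zero-field function, needed only up to a few critical droplet areas, thus gives the exponent of the full reversal time.

A macroscopic cutoff may also be used if $F_B$ is replaced by $-\ln\mu_H(Y)$. Place it at any fixed positive fraction of the blocks below $m_{\rm eq}/4$. Equation (23) bounds the term $Y_c$ of Eq. (9) from below. Equation (21) bounds every term by a constant times the microscopic time to reach $m\le-m_{\rm eq}/4$, since the cutoff has been passed by then. The exponent is again $\beta\Xi$.

We next consider local densities.

**(II)** *Suppose that $|H|/H_X\to x\in(0,\infty)$. Start any admissible dynamic at a value $X_0$ with $z\to0$, that is, at the homogeneous metastable value. For every sufficiently large fixed $K$, the mean time to reach the cutoff (24) satisfies Eq. (2). The spin dynamic, started with all spins up, reaches the same cutoff with exponent $\beta\Xi$.*

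The last statement was proved in Sec. IV. The cutoff is the set $e\cdot y\ge K$. Before it is reached, the field raises weights by at most $e^{K\ell}$. By Eq. (18), the values outside a sufficiently large bounded set of $z$ then have total weight below $e^{-\ell v_c}\pi(X_0)$.

For the lower bound, suppose that $x<3$, and let $u_*$ be the position of the local maximum of $j$. Let $R$ consist of the values with $u\le u_*$ and $e\cdot y<K$. On the boundary of $R$, either $u=u_*+o(1)$, or $\|z_\perp\|\ge cK$ and $j(u)\ge0$. For large $K$, Eq. (19) gives

$$\pi(\partial R)/\pi(X_0)\le e^{-\ell v_cg(x)+o(\ell)}.$$

By the stationarity argument used for Eq. (21), the process exits $R$ by time $t$ with probability at most $tL^C\pi(\partial R)/\pi(X_0)$. This proves the lower bound. For $x\ge3$ it suffices that the total jump rate is at most $L^C$.

For the upper bound, regard the $Q$ as conductances. Let $\mathcal R(X)$ be the effective resistance from $X$ to the cutoff. The mean time spent at $X$ before absorption is $\pi(X)\mathcal G(X_0,X)$, where the Green function is symmetric and satisfies $\mathcal G(X_0,X)\le\mathcal G(X,X)=\mathcal R(X)$ [17]. Summing over the values before the cutoff gives

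$$\langle\tau_X\rangle\le\sum_X\pi(X)\min\{\mathcal R(X_0),\mathcal R(X)\}. \tag{26}$$

From any bounded $z$, follow a path that first reduces $z_\perp$ to zero and then increases $u$ to the cutoff. By Eqs. (19) and (20), $F$ never exceeds its initial value on this path by more than $\ell v_cg(x)+o(\ell)$. Appendix B realizes the path by at most $L^C$ links, each with conductance at least $L^{-C}$ times the local value of $\pi$. Thus $\pi(X)\mathcal R(X)\le e^{\ell v_cg(x)+o(\ell)}$ for bounded $z$. The remaining values contribute at most $\pi(X_0)\mathcal R(X_0)$ to Eq. (26). This proves (II).

As an example, let $X$ consist of $M$ and the exchange energy. An isolated down spin and an adjacent pair change $X$ by linearly independent vectors. The independent patches of Appendix B then show that $\Gamma$ is nonsingular. The energy is the same in both phases, so $a=(2m_{\rm eq},0)$ and

$$\chi_X=\chi(1-\rho^2),\qquad H_X=(1-\rho^2)^{-1/3}H_M,\qquad\rho^2=\frac{\Gamma_{12}^2}{\Gamma_{11}\Gamma_{22}}<1. \tag{27}$$

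The energy thus enlarges the range of validity by a constant factor. No fixed finite set of local densities changes the power $L^{-2/3}$.

We now return to the original dynamics of Ref. [1].

**(III)** *Assume Eq. (6) and $\limsup|H|/H_M\le1$. Every admissible dynamic for $M$, started with all spins up and stopped at any fixed $m_{\rm cut}\in[0,m_{\rm eq})$, satisfies $|H|\ln\langle\tau_M\rangle\to\beta\Xi$.*

Apply Eq. (21) to the sets with at most $n$ down spins. By Eq. (8), each term of Eq. (9) is at most $L^C\langle\tau\rangle$, which gives the upper bound. For the lower bound, pass to a subsequence along which $|H|/H_M$ converges, and keep the term with $u=v_c+o(1)$. By Eq. (19), it is at least $e^{\ell v_c-o(\ell)}$.

Finally, we show that the barrier is absent at all stronger fields, for the original initial state and a macroscopic cutoff.

**(IV)** *Consider the $d$-dimensional torus with $N=L^d$, $d\ge2$, at any fixed $T>0$. Fix $m_{\rm cut}>0$, and put $\eta=L^{-d/(d+1)}$. For large $L$, and all $n$ with $m\ge m_{\rm cut}$,*

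$$F_0(n+1)-F_0(n)\le C\eta. \tag{28}$$

*If $2\beta|H|\ge C\eta$, then $F$ is nonincreasing in this range, and the lifetime of every admissible dynamic for $M$ is at most a power of $L$.*

To prove this, write $\pi_0(n)=e^{-F_0(n)}$ for the zero-field distribution. Fix a set of at least $N/(2d+1)$ mutually nonadjacent sites. Classify them by the sum of their neighboring spins, and select the largest class by a fixed rule. Let it contain $n_\uparrow$ up spins and $n_\downarrow$ down spins, so that $n_\uparrow+n_\downarrow\ge cN$.

Turning one of these spins down leaves the classes unchanged. It multiplies the weight by a factor $q\in[e^{-4d\beta},e^{4d\beta}]$. Counting preimages gives

$$\pi_0(n+1)\ge\pi_0(n)\left\langle\frac{qn_\uparrow}{n_\downarrow+1}\right\rangle_n, \tag{29}$$

where the average is at fixed $n$.

Let $\mathcal E$ be the set of configurations with $n$ down spins and $n_\downarrow\ge(1+A\eta)qn_\uparrow$. On $\mathcal E$ we have $n_\downarrow\ge cN$. Put $k=\lceil\eta N\rceil$. With all other spins fixed, lowering $n_\downarrow$ by $k$ multiplies the total weight by

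$$\prod_{i=0}^{k-1}\frac{n_\downarrow-i}{q(n_\uparrow+i+1)}\ge(1+A\eta/2)^k$$

for large fixed $A$. Hence $\pi_0(n-k)\ge e^{A\eta k/4}\mu_0(\mathcal E)$.

On the other hand, a configuration with $n-k$ down spins has $m\ge m_{\rm cut}$. By averaging, it contains a cube of side $Ck^{1/d}$ whose spins sum to at least $k$. Reverse these spins in lexicographic order until there are $n$ down spins. The energy changes by at most $Ck^{(d-1)/d}\le C\eta k$, so $\pi_0(n)\ge N^{-2}e^{-C\eta k}\pi_0(n-k)$.

Since $\eta k\gg\ln L$, these two inequalities give $\mu_0(\mathcal E)\le\eta\,\pi_0(n)$ for large $A$. Outside $\mathcal E$, the ratio in Eq. (29) is at least $1-(A+1)\eta$. This proves Eq. (28). The statement about the lifetime follows from Eqs. (8) and (9), because $\bar Q(n,n+1)\ge c\,\pi(n)$.

## VI. Relations to Earlier Work

In Ref. [1] the spinodal of $F(m)$ was estimated by comparing one droplet with two. This gave a field of order $(\ln L)^{-1/(d-1)}$, like the dynamic spinodal of the spin system. Equation (28) excludes this behavior for large $L$. In two dimensions, Eq. (19) puts the disappearance of the nucleation barrier at $3H_M$.

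The scale $L^{-d/(d+1)}$ itself is known from the theory of droplet condensation [7,8]. Biskup, Chayes, and Kotecký [8] proved Eq. (18) for $X=M$ in a square with up boundary spins. The location of the kink in $j$ is theirs, and for $X=M$ the barrier (20) is an elementary consequence of their rate function. We have added the extension to arbitrary local densities, the resulting lifetimes, and the bound (28) in all dimensions.

That bulk fluctuations hide the critical droplet was recognized in simulations by ten Wolde, Ruiz-Montero, and Frenkel [6] and by Moore and Rummukainen [9]. Gould, Kormu, and Weir [10] reduced the effect with a modified order parameter, but found that it returns at larger volumes. For the Ising model, Eqs. (2) and (7) quantify both the gain and its limit.

Cluster sizes are widely used to avoid this difficulty [6,18], and the block-spin variable has the same purpose. It changes by at most one per flip, and result (I) proves that it succeeds. The majority rule comes from real-space renormalization [19]. Our use of good blocks follows Pisztora [20] and Couronné and Messikh [21].

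Equation (21) is the standard bottleneck bound. Its consequence, that projection can only speed up escape, is a form of the variational principle of Ref. [22]. Projections on the committor [23], and rates sampled from escape trajectories [4], require dynamical information and are not subject to result (II). The equilibrium projected dynamic of Ref. [3] is the case $Q=\bar Q$, so it is covered by our results.

## VII. Discussion

We have shown that one equilibrium function of one variable determines the leading exponent of the metastable lifetime for $1/L\ll|H|\ll1/\ln L$, at every $T<T_c$. The ordinary magnetization does so only up to $H_M\propto L^{-2/3}$. At a given weak field, the block-spin dynamic therefore extends the allowed system sizes from $L=O(|H|^{-3/2})$ to $L=e^{o(1/|H|)}$.

The difference comes from the bulk fluctuations. Every fixed set of local densities has Gaussian fluctuations of order $L$, and their tails can imitate a critical droplet. Blocks larger than $\ln L$ suppress these fluctuations, while blocks smaller than $\ell$ still resolve the droplet.

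Several questions remain open here. We have not determined prefactors or the cost of sampling $F_0(Y)$. Results (I)–(III) are two-dimensional, and they exclude fields within a constant factor of either end of the single-droplet region. Finally, the crossover function for $x>1$ is proved for the cutoff (24). For the magnetization with a macroscopic cutoff, our arguments bound the exponent between $\beta\Xi g(x)$ and $\beta\Xi$, and result (IV) shows that it vanishes for sufficiently large $x$ when $m_{\rm cut}>0$.

## Appendix A: Estimates for the Blocks

In this Appendix we prove Eqs. (13) and (17). A grid of cells of side $s$ can be divided into a bounded number of classes, such that cells in the same class are more than $10s$ apart. Successive conditioning within each class, and Hölder's inequality over the classes, give two bounds for quantities determined by a cell and its neighbors.

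First, suppose that each of $n$ cells has some property with probability at most $q$, conditionally on the variables farther than $4s$ from it. For $t\ge0$, the number $k$ of cells with the property satisfies

$$\langle e^{tk}\rangle\le(1+qe^{Ct})^n. \tag{A1}$$

Second, let $Z$ be a sum of $n$ terms bounded by $Cs^2$, one for each cell. Then (i) and Hoeffding's lemma give

$$\ln\langle e^{t(Z-\langle Z\rangle_\infty)}\rangle\le Cns^4(t^2+|t|e^{-cs}). \tag{A2}$$

Now fix a block $B$, and condition on the variables farther than $4r$ from it. By (i), it is irregular with probability at most $e^{-cr}$. To estimate the probability that it is bad, hold $\epsilon$ fixed and take $s\approx(\ln r)^2$. Define $\sigma^{\pm,s}$ and irregular cells as in Sec. III, with $s$ in place of $r$.

Under $P_\infty$, the mean of $f(\sigma^{\pm,s})$ tends to $\langle f\rangle_\pm$. By Eq. (A2), its average over $B$ deviates from this limit by more than $\epsilon/2$ with probability at most $C\exp(-c\epsilon^2r^2/s^2)$.

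A site at which $\sigma^{\pm,s}\ne\sigma^\pm$ is enclosed by an open dual circuit of diameter between $s/10$ and $r/10+2$. This circuit meets only irregular cells. A connected group of $k$ such cells encloses at most $C\min\{k^2s^2,r^2\}\le Crsk$ sites of $\hat B$. A further deviation $\epsilon/2$ therefore requires at least $c\epsilon r/s$ irregular cells in $\hat B$. By (i), and Eq. (A1) with $t=cs$, this has probability at most $2e^{-c\epsilon r}$.

Thus $B$ is bad with conditional probability at most $e^{-c(\epsilon)r}$. Since $r\gg\ln L+r^2/\ell$, we can let $\epsilon\to0$ so slowly that this bound is $e^{-\lambda}$ with $\lambda\gg\ln L+r^2/\ell$.

Passing to $P_\theta$ changes the conditional probabilities by at most a factor $e^{Cr^2/\ell}$. A union bound shows that all blocks are good with probability tending to one. Equation (A1), with $t=cr$ and with $t=CAr^2/\ell$, gives the two parts of Eq. (13). The same argument applies to the interior blocks of a conditioned region $D$.

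For Eq. (17) we have $N=O(\ell^3)$ and $r\approx(\ln L)^2$. Divide the torus into squares of side $b\approx\ell^{1/4}$, separated by corridors of width $10r$. The contribution $Z$ of one square to $\theta\cdot X^+$ is $O(b^2/\ell)=o(1)$. Its centered cumulant function under $P_\infty$ is therefore $[1+o(1)]\,{\rm Var}\,Z/2$.

By (i), correlations in the plus phase decay exponentially, and replacing that phase by $\sigma^+$ changes local averages by $O(e^{-cr})$. Hence ${\rm Var}\,Z=b^2[\theta\cdot\Gamma\theta+o(\ell^{-2})]$. Conditioning on the other squares changes $\langle e^Z\rangle$ by a factor $1+O(b^2e^{-cr})$, and the product of these factors tends to one.

The corridors are covered by $O(N/br)$ cells of side $r$. By Eq. (A2), their centered cumulant function at any fixed multiple of $\theta$ is $O(\ell r^3/b)=o(\ell)$. Hölder's inequality, with the exponent on the squares tending to one, now gives both bounds in Eq. (17).

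## Appendix B: Single Values and Conductances

In this Appendix we assume $\nu>0$ and supply the two facts used in result (II).

The change of $X$ in one flip depends only on the spins in a box of fixed size, which we call a core. Let $d_j$ be the change of $X$ produced by placing pattern $j$ in a core in an all-up background. Let $q_j$ be its relative zero-field weight, with $j=0$ denoting the all-up pattern. Every one-flip increment is a difference of two $d_j$. Any two values of $X$ at distance $k$ therefore differ by a sum of $O(k)$ vectors $\pm d_j$.

Place $cN$ disjoint patches on the torus. Each consists of a core and a collar wider than twice the range of $f$. Let $N_j$ be the number of patches with an all-up collar and pattern $j$ in the core. Except with probability $e^{-cN}$, at least $cN$ collars are all up. Given the spins outside the cores, the patterns inside these collars are independent, with weights $q_j$.

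Since $N/\ell^2$ is of order $\ell$, Hoeffding's inequality gives the following. For every $A$ there is an $A'$ such that, except with probability $e^{-2A\ell}$, all $N_j\ge cN$ and all $|q_jN_0/N_j-1|\le A'/\ell$.

Let $\pi_0$ be the zero-field distribution of $X$. Counting preimages as in Eq. (29) gives

$$\frac{\pi_0(X+d_j)}{\pi_0(X)}\ge\left\langle\frac{q_jN_0}{N_j+1}\right\rangle_X,\qquad\frac{\pi_0(X-d_j)}{\pi_0(X)}\ge\left\langle\frac{N_j}{q_j(N_0+1)}\right\rangle_X. \tag{B1}$$

Whenever $\pi_0(X)\ge e^{-A\ell}$, both ratios are therefore at least $1-C/\ell$.

Choose $A$ to exceed the rate (18) by at least one on the bounded set of interest. The large-deviation principle provides, within $\delta\ell^2$ of any target, a single value whose probability is at least that given by the rate at the target, up to $e^{-o(\ell)}$. Moving to the target takes $O(\delta\ell^2)$ steps and costs at most $e^{C\delta\ell}$ by Eq. (B1). For small $\delta$ the probability stays above $e^{-A\ell}$ along the way. Letting $\delta\to0$ gives the pointwise lower bound. The pointwise upper bound follows from the large-deviation principle and the continuity of the rate. This proves Eq. (19) for single values.

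Finally, at each such value $X$ an all-up patch is present with conditional probability tending to one. This conditional probability is independent of $H$, because $M$ is a component of $X$. Convert the patch to pattern $j$ by a fixed sequence of flips. The increments of $X$ are deterministic, the weights change by bounded factors, and each intermediate configuration has at most $N$ preimages. Every link in the resulting path from $X$ to $X+d_j$ thus has $\bar Q\ge c\,\pi(X)/N$. By Eq. (8), it has $Q\ge L^{-C}\pi(X)$. Steps $-d_j$ use the reversed paths.
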